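\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vs}{\vspace{.1in}}
\newcommand{\noin}{\noindent}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QED}{\hfill QED. \vs}

\begin{document}

\begin{center} {\bf A Short Proof Of The Uniform Zariski Theorem\\
On Fundamental Groups} \\[5ex] \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noin {\bf 1. Introduction.} \vs

A theorem of Zariski [1] says that the fundamental group of the complement
of a hypersurface in projective or affine space can be read off from a
generic plane section. Which planes are generic depends on the hypersurface,
and no plane serves even for all hyperplanes, since some of them contain it.
Kaliman [2] discovered that in affine space this dependence disappears once
polynomial changes of coordinates are allowed. We give a short proof of his
theorem. \vs

{\sl Let $n\geq 3$ and let $\{H_p \mid p\in P\}$ be an algebraic family of
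hypersurfaces in $\C^n$. There is a polynomial coordinate system on $\C^n$
with a coordinate plane $A$ such that the inclusion induces an isomorphism
$\pi_1(A-H_p)\to\pi_1(\C^n-H_p)$ for every $p\in P$.} \vs

No generic choice is made in the proof. The coordinates are written down from
$n$ and a bound for the degrees of the $H_p$. There are three steps. \vs

\noin (1) If the equation of $H$ is monic in a variable $z$, then
$\pi_1(\C^n-H)$ is determined by the monodromy of the projection along the
$z$-axis. So we can take $A=L\times\C$, where $L\subset\C^{n-1}$ is a
coordinate line that carries the whole fundamental group of the complement of
the discriminant. An isomorphism for planes thus follows from an epimorphism
for lines. \vs

\noin (2) In $\C^2$ the single curve $y=x^M+x^{4M^4}$ gives such an
epimorphism for all curves of degree less than $M$. To see this we bound its
non-transversal intersections by one resultant. A birational substitution then
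turns it into a regular fiber of a projection as in (1). \vs

\noin (3) Using (1) and (2) alternately, we pass from a plane in $\C^{n-1}$
to a line in $\C^{n-1}$, and from that line to a plane in $\C^n$. \vs

The only earlier proof known to us is that of [2]. It extends Zariski's
argument to non-linear pencils by lifting deformations along vector fields.
It then estimates, through equations on jets, the codimension of the set of
bad coordinate systems, and compares it with $\dim P$. A further fibration
argument treats $n>3$. None of these parts is needed here, and no result of
[2] is used.

Several ideas do come from [2]: the notion of compatibility, the use of a
substitution that makes all the equations monic, and the pencil of graphs
whose base points absorb the non-transversal intersections
[2, Lemmas 4.1, 4.5 and Proposition 4.8]. Step (1) is the classical method of
Zariski and van Kampen [3], and we include its proof. Part (i) of Theorem 3.1
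also appears in [2, Lemma 4.2] and [4, Theorem 2.5]. Lemma 4.1 is the
Kronecker--Nagata trick from the proof of Noether normalization. Comparing a
sparse polynomial $F$ with $xF'$ is a familiar way to study its multiple roots
(see [5] for that subject), and elementary birational transformations have
been used before to compute groups of curve complements, for example in [6].
Our contribution is the explicit curve of step (2) and the way it is combined
with step (1).

Section 2 fixes the language. Sections 3, 4 and 5 carry out steps (1), (2)
and (3) respectively. \vs

\noin {\bf 2. Terminology and Notation.} \vs

{\bf Definition 2.1} An algebraic family of hypersurfaces in $\C^n$ is given
by a complex algebraic variety $P$ and a closed algebraic subset
$T\subset\C^n\times P$ whose fibers $H_p\subset\C^n$, $p\in P$, are
hypersurfaces. The variety $P$ may be singular or reducible. \vs

{\bf Remark 2.2} The degrees in such a family are bounded. Indeed, cover $P$
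by finitely many affine charts. Over each chart $T$ is cut out by finitely
many polynomials on $\C^n$ whose coefficients are regular functions on the
chart. Let $d$ bound the degrees of all these polynomials. For each $p$ one of
them specializes to a nonzero polynomial vanishing on $H_p$, so the squarefree
equation of $H_p$ has degree at most $d$. This is all that we use about
$P$. \vs

{\bf Definition 2.3} For a nonzero polynomial $f$ on $\C^n$ put
$U_f=\{f\neq0\}$. Let $A\subset\C^n$ be a closed subvariety isomorphic to an
affine space. Adapting the terminology of [2], we call $A$ {\em $f$
compatible} if $f|_A\neq0$ and $\pi_1(A\cap U_f)\to\pi_1(U_f)$ is onto. If
this map is an isomorphism, $A$ is {\em strictly $f$ compatible}. \vs

Both spaces are connected, so the base point does not matter. Both notions
depend only on the zero set of $f$, so $f$ may be assumed squarefree. If $A$
is $f$ compatible and $B\subset A$ is $f|_A$ compatible, then $B$ is $f$
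compatible. \vs

{\bf Convention 2.4} A polynomial $f(u,z)$ is {\em monic} in $z$ if its
leading coefficient in $z$ is a nonzero constant. Its {\em discriminant}
$\delta(u)$ is the resultant of $f$ and $\partial f/\partial z$ with respect
to $z$; for constant $f$ we put $\delta=1$. Thus $\delta(b)\neq0$ exactly when
$f(b,z)$ has no multiple root, and $\delta\neq0$ when $f$ is squarefree. \vs

We use the following standard consequence of general position for loops and
discs (see, e.g., [4, Lemma 2.1]). \vs

{\bf Fact 2.5} {\sl Let $Z$ be a hypersurface in a smooth connected complex
variety $X$. Then $\pi_1(X-Z)\to\pi_1(X)$ is onto. Its kernel is normally
generated by any collection of meridians that contains one for each
irreducible component of $Z$.} \vs

Here a meridian is the boundary of a small disc transversal to $Z$ at a smooth
point. Meridians of the same component are conjugate. \vs

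\noin {\bf 3. The Zariski--van Kampen method for monic polynomials.} \vs

Throughout this section $f(u,z)$ is a polynomial on $\C^m\times\C$ that is
monic in $z$ and has discriminant $\delta\neq0$. We prove \vs

{\bf Theorem 3.1} {\sl (i) If $\delta(b)\neq0$, then the line
$\{b\}\times\C$ is $f$ compatible.

(ii) If $L\subset\C^m$ is $\delta$ compatible, then $L\times\C$ is strictly
$f$ compatible.} \vs

We may write $f=z^k+a_1(u)z^{k-1}+\dots+a_k(u)$. Put
$r(u)=1+\sum_i|a_i(u)|$. Then $f(u,r(u))\neq0$, so $\sigma(u)=(u,r(u))$
defines a continuous map $\sigma:\C^m\to U_f$.

Over $U_\delta\subset\C^m$ the $k$ roots of $f$ are distinct and vary
continuously. Hence the projection $U_{f\delta}\to U_\delta$ is a locally
trivial fibration, and $\sigma$ restricts to a section of it. Fix
$b\in U_\delta$ and put
$$G=\pi_1\big((\{b\}\times\C)\cap U_f,\ \sigma(b)\big),\qquad
\Gamma=\pi_1(U_\delta,b).$$
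The section splits the homotopy exact sequence, so
$\pi_1(U_{f\delta})=G\rtimes\sigma_*\Gamma$. We write $\gamma\cdot g$ for the
conjugate of $g\in G$ by $\sigma_*\gamma$. \vs

{\bf Lemma 3.2} {\sl The map $G\to\pi_1(U_f)$ is onto, and its kernel is
normally generated by the elements $g^{-1}(\gamma\cdot g)$ with $g\in G$ and
$\gamma\in\Gamma$.} \vs

{\sl Proof.} By Fact 2.5 the map $\pi_1(U_{f\delta})\to\pi_1(U_f)$ is onto.
We claim that its kernel is the normal closure $K$ of $\sigma_*\Gamma$. The
kernel contains $K$ because $\sigma$ is defined on the contractible space
$\C^m$.

For the converse, note that the irreducible components of $U_f-U_{f\delta}$
are the sets $(\Delta\times\C)\cap U_f$, where $\Delta$ is a component of
$\{\delta=0\}$. Take a small disc $D\subset\C^m$ transversal to $\Delta$ at a
general point $u_0$. Then $\partial D\times\{r(u_0)\}$ is a meridian of
$(\Delta\times\C)\cap U_f$. Moving the last coordinate linearly from $r(u_0)$
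to $r(u)$ deforms it within $U_{f\delta}$ into $\sigma(\partial D)$. So this
meridian lies in $K$, and Fact 2.5 proves the claim.

Finally, the quotient of $G\rtimes\sigma_*\Gamma$ by $K$ is the quotient of
$G$ by the relations $g=\gamma\cdot g$. \QED

{\sl The Proof of Theorem 3.1.} Part (i) is the first assertion of the lemma.
For (ii), choose $b\in L\cap U_\delta$ and apply the lemma both to $f$ and to
$f|_{L\times\C}$, whose discriminant is $\delta|_L$. The group $G$ is the same
in the two cases. The second fibration and its section are restrictions of the
first, so $\pi_1(L\cap U_\delta)$ acts on $G$ through its map to $\Gamma$.
That map is onto by assumption, and hence the two sets of relations coincide.
Thus in
$$G\longrightarrow\pi_1\big((L\times\C)\cap U_f\big)\longrightarrow\pi_1(U_f)$$
the first arrow and the composite are epimorphisms with the same kernel. The
second arrow is therefore an isomorphism. \QED

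\noin {\bf 4. Technical Facts.} \vs

After two elementary lemmas we exhibit one curve in $\C^2$ that is compatible
with all polynomials of bounded degree. \vs

{\bf Lemma 4.1} {\sl Let $f(t,y_1,\dots,y_m)$ be a nonzero polynomial of
degree less than $M$. For $1\leq i\leq m$ let $g_i$ be a polynomial in $t$ and
possibly other variables, monic of degree $M^i$ in $t$. Then
$f(t,g_1,\dots,g_m)$ is monic in $t$, and in particular nonzero.} \vs

{\sl Proof.} A monomial $t^{k_0}y_1^{k_1}\cdots y_m^{k_m}$ of $f$ becomes
monic of degree $k_0+k_1M+\dots+k_mM^m$ in $t$. Since all $k_i<M$, different
monomials give different degrees. \QED

The {\em multiple part} of a nonzero polynomial $F\in\C[x]$ is the product
$\prod(x-a)^{k_a}$ over those roots $a$ of $F$ whose multiplicity $k_a$ is at
least 2. \vs

{\bf Lemma 4.2} {\sl Let $f\in\C[x,y]$ be squarefree of degree $e$ and not
divisible by $y$. For every $N>e$ the multiple part $E$ of $F(x)=f(x,x^N)$ has
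degree at most $4e^2$.} \vs

{\sl Proof.} By Lemma 4.1, $F\neq0$. If $f$ does not involve $y$, then
$\deg F=e$ and we are done. Otherwise consider the derivation
$$\theta=x\frac{\partial}{\partial x}+Ny\frac{\partial}{\partial y}.$$
It multiplies $x^iy^j$ by $i+Nj$, and $(\theta f)(x,x^N)=xF'(x)$.

Suppose that $f$ and $\theta f$ have a common irreducible factor $\varphi$
involving $y$. Since $\varphi^2$ does not divide $f$, the Leibniz rule shows
that $\varphi$ divides $\theta\varphi$. As $\theta$ does not raise degrees,
$\theta\varphi$ is a constant multiple of $\varphi$. But the numbers $i+Nj$
with $0\leq i<N$ are all distinct, so $\varphi$ is a monomial. Hence $\varphi$
is a constant multiple of $y$, which was excluded.

It follows that the resultant $R(x)$ of $f$ and $\theta f$ with respect to $y$
is nonzero. It is a determinant of size at most $2e$ with entries of degree at
most $e$, so $\deg R\leq2e^2$. It lies in the ideal $(f,\theta f)$, and putting
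$y=x^N$ gives $R\in(F,F')$. A root of $F$ of multiplicity $k\geq2$ is
therefore a root of $R$ of multiplicity at least $k-1\geq k/2$. Thus
$\deg E\leq2\deg R\leq4e^2$. \QED

{\bf Proposition 4.3} {\sl Let $M\geq1$ and $N=4M^4$. The curve $y=x^M+x^N$
is $f$ compatible for every nonzero $f\in\C[x,y]$ of degree less than $M$.}
\vs

{\sl Proof.} Assume $f$ squarefree, and replace it by $f(x,y+x^M)$. This
change of coordinates turns the curve into $C=\{y=x^N\}$. The new $f$ is
squarefree of degree $e<M^2$, and $f(x,0)\neq0$ by Lemma 4.1. So, by Lemma
4.2, the multiple part $E$ of $F(x)=f(x,x^N)$ satisfies $\deg E\leq4e^2<N$.
Define
$$\Phi:\C^2\to\C^2,\qquad \Phi(s,x)=\big(x,\ x^N+sE(x)\big).$$
Since $\deg E<N$, Lemma 4.1 shows that $f\circ\Phi$ is monic in $x$. Moreover
$f\circ\Phi\equiv F\equiv0\pmod E$. Hence
$$f\circ\Phi=E(x)\,q(s,x),$$
where $q$ is monic in $x$ and $q(0,x)=F/E$.

Let $E_0$ be the product of the distinct linear factors of $E$, and put
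$h=E_0q$. Then $h$ is monic in $x$ and has the same zero set as $f\circ\Phi$.
The polynomial $h(0,x)=E_0F/E$ has no multiple root. By Theorem 3.1(i), with
$(s,x)$ in place of $(u,z)$, the line $\{s=0\}$ is $h$ compatible.

Over $\{E(x)\neq0\}$ the map $\Phi$ has the inverse $s=(y-x^N)/E(x)$. So
$\Phi$ maps $U_h$ isomorphically onto $U_{Ef}$, and it carries the line
$\{s=0\}$ onto $C$. Consequently the first of the maps
$$\pi_1(C\cap U_{Ef})\longrightarrow\pi_1(U_{Ef})\longrightarrow\pi_1(U_f)$$
is onto. The second is onto by Fact 2.5. The composite factors through
$\pi_1(C\cap U_f)$, so $C$ is $f$ compatible. \QED

\noin {\bf 5. Main result.} \vs

Fix $n\geq3$ and $d\geq1$. Starting from the original coordinates
$x_1,\dots,x_n$ on $\C^n$, put
$$u_i=x_i-x_n^{(d+1)^i}\quad(1\leq i\leq n-1),\qquad z=x_n,\qquad
M=2d^2(d+1)^{n-1}.$$

{\bf Lemma 5.1} {\sl Let $f\in\C[x_1,\dots,x_n]$ be squarefree of degree at
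most $d$. In the coordinates $(u,z)$ it is monic in $z$, and its discriminant
$\delta(u)$ is nonzero of degree less than $M$.} \vs

{\sl Proof.} Lemma 4.1, applied to $x_i=u_i+z^{(d+1)^i}$, shows that $f$ is
monic in $z$. It is still squarefree, so $\delta\neq0$. Its degree in $z$ is
at most $d(d+1)^{n-1}$, and its coefficients have degree at most $d$ in $u$.
The bound follows from the Sylvester determinant for $\delta$. \QED

In dimension three the plane can now be given by one equation. \vs

{\bf Proposition 5.2} {\sl Let $n=3$. The surface $u_2=u_1^M+u_1^{4M^4}$ is a
coordinate plane of a polynomial coordinate system on $\C^3$. It is strictly
$f$ compatible for every nonzero $f\in\C[x_1,x_2,x_3]$ of degree at most $d$.}
\vs

{\sl Proof.} The coordinate system is $(u_1,\ u_2-u_1^M-u_1^{4M^4},\ z)$. The
surface is $L\times\C$, where $L$ is the curve of Proposition 4.3 in the
$(u_1,u_2)$-plane. Assume $f$ squarefree. By Lemma 5.1 and Proposition 4.3,
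$L$ is $\delta$ compatible, and Theorem 3.1(ii) applies. \QED

{\bf Theorem 5.3} {\sl For all $n\geq3$ and $d\geq1$ there is a polynomial
coordinate system on $\C^n$ with a coordinate plane $A$ that is strictly $f$
compatible for every nonzero $f\in\C[x_1,\dots,x_n]$ of degree at most $d$. In
particular, for every algebraic family $\{H_p\}$ of hypersurfaces in $\C^n$
there is such a plane for which $\pi_1(A-H_p)\to\pi_1(\C^n-H_p)$ is an
isomorphism for all $p\in P$.} \vs

{\sl Proof.} The second assertion follows from the first by Remark 2.2. We
prove the first by induction on $n$, for all $d$ at once, starting from
Proposition 5.2. Let $n>3$, and let $\delta$ run over the discriminants from
Lemma 5.1. They are nonzero polynomials on $\C^{n-1}$ of degree less than $M$.

By induction there are polynomial coordinates $v_1,\dots,v_{n-1}$ on
$\C^{n-1}$ such that the $(v_1,v_2)$-plane $B$ is $\delta$ compatible for
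every such $\delta$. On $B$ the $u_i$ are fixed polynomials in $v_1,v_2$. Hence
the nonzero polynomials $\delta|_B$ all have degree less than some integer
$M'$ that does not depend on $f$. By Proposition 4.3 the curve
$$L=\{v_2=g(v_1)\}\subset B,\qquad g(t)=t^{M'}+t^{4(M')^4},$$
is $\delta|_B$ compatible for every $\delta$, and so it is $\delta$
compatible. By Theorem 3.1(ii), $A=L\times\C$ is strictly $f$ compatible for
every squarefree $f$ of degree at most $d$, and hence for every nonzero one.
Finally, $A$ is the $(v_1,z)$-plane of the coordinate system
$(v_1,\ v_2-g(v_1),\ v_3,\dots,v_{n-1},\ z)$. \QED

{\bf Remark 5.4} In the final coordinates every linear subspace containing $A$
has the form $L'\times\C$ with $L'\supset L$. Such an $L'$ is $\delta$
compatible because $L$ is. By Theorem 3.1(ii), all these subspaces are
strictly $f$ compatible as well. \vs

\begin{center} {\bf Bibliography.} \end{center}

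\noin [1] O. Zariski, {\em A theorem on the Poincar\'e group of an algebraic
hypersurface}, Ann. of Math., {\bf 38}(1937), 131--141. \vs

\noin [2] Sh. Kaliman, {\em Uniform Zariski's theorem on fundamental groups},
Israel J. Math., {\bf 116}(2000), 323--343. Statement numbers refer to
arXiv:alg-geom/9711033. \vs

\noin [3] E. R. van Kampen, {\em On the fundamental group of an algebraic
curve}, Amer. J. Math., {\bf 55}(1933), 255--260. \vs

\noin [4] D. Bessis, {\em Zariski theorems and diagrams for braid groups},
Invent. Math., {\bf 145}(2001), 487--507. Statement numbers refer to
arXiv:math/0010323. \vs

\noin [5] F. Amoroso, M. Sombra, U. Zannier, {\em Unlikely intersections and
multiple roots of sparse polynomials}, Math. Z., {\bf 285}(2017),
1065--1081. \vs

\noin [6] D. Garber, {\em Plane curves and their fundamental groups:
generalizations of Uluda\u{g}'s construction}, arXiv:math/0207131. \vs

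\end{document}
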